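\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theo}{Theorem}
\newtheorem*{Prop}{Proposition}
\newtheorem{Le}{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the structure of long paths in the divisor graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(x,y)$ be the length of a longest path of the divisor graph on the
$y$-friable integers up to $x$. We prove Saias's conjecture that
$f(x,y)\sim\sum_{p\le\min(y,\sqrt x)}f(x/p,p)$ uniformly in $y$. We also give
an asymptotic answer, in terms of $f$, to Erdős's question on the number of
integers covered by $k$ disjoint paths. In particular, $k$ paths cover
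asymptotically no more integers than a single one exactly when
$k\le x^{1/2+o(1)}$.
\end{abstract}

\section{Introduction}

Two positive integers are adjacent in the \emph{divisor graph} when one is a
proper divisor of the other. A \emph{path} is a sequence of distinct integers,
each adjacent to the next, and its \emph{length} is its number of terms. Let
$\Ss(x,y)$ be the set of integers $n\le x$ that are \emph{$y$-friable}, that is,
have no prime factor greater than $y$. We write $\Psi(x,y)$ for its cardinality,
$f(x,y)$ for the maximal length of a path in it, and $f(x)=f(x,x)$.

The study of $f(x)$ goes back to \cite{EFH,Po}. Following work of Tenenbaum
\cite{Te}, Saias \cite{Sa98} proved that
\begin{equation}\label{eq:order}
f(x)\asymp x/\log x ;
\end{equation}
explicit lower bounds are given in \cite{Sa5,We}. Much less is known about the
extremal paths themselves. Most constructions put end to end paths of the form
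$p\,\C_p$, where $p$ is prime and $\C_p$ is a path of $\Ss(x/p,p)$. This is for
instance how Melotti and Saias \cite{MS} find a long path inside a minimal path
partition of $\{1,\dots,N\}$.

The same pattern appears in small extremal examples. One has $f(100)=77$, and
the path of this length displayed in \cite{Sa5} contains the stretch
\[
63-21-42-84-28-56-14-98-49-7-35-70,
\]
which is $7$ times a longest path of $\Ss(100/7,7)$. Saias regards the structure
of longest paths as a deeper question than the existence of an asymptotic
constant in \eqref{eq:order}. He expects this structure to be approximately
fractal, and conjectures that $f(x,y)$ satisfies an approximate Buchstab identity
\cite[(1.4)]{Sa5}. As far as we know, this was available only for
$y=o(\log x)$, where $f(x,y)\sim\Psi(x,y)$ \cite[Théorème 1.2]{Sa5}. We prove the
conjecture in full.

\begin{Theo}\label{th:1}
As $x\to\infty$, uniformly for $y\ge2$,
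\[
f(x,y)=(1+o(1))\sum_{p\le\min(y,\sqrt x)}f(x/p,p).
\]
Moreover, if $N_p$ is the number of integers with largest prime factor $p$ on
any given longest path of $\Ss(x,y)$, then
\[
\sum_{p\le\min(y,\sqrt x)}\bigl|N_p-f(x/p,p)\bigr|=o(f(x,y)).
\]
\end{Theo}

Erdős asked what becomes of \eqref{eq:order} when several paths are allowed. Let
$F(x,k)$ be the largest number of integers $\le x$ covered by at most $k$
disjoint paths. Saias \cite[Théorème 1]{Sa6} found the order of magnitude:
\begin{equation}\label{eq:F}
F(x,k)\asymp x/\log(x/k)\qquad(x\ge2k\ge2).
\end{equation}
We show that a very simple choice of paths is asymptotically optimal. Here
$P^-(m)$ is the least prime factor of $m$, with $P^-(1)=\infty$.

\begin{Theo}\label{th:2}
As $x/k\to\infty$, uniformly for $k\ge1$,
\[
F(x,k)=(1+o(1))\sum_{\substack{m\le k\\ P^-(m)>x/k}}f(x/m,\,x/k).
\]
In particular, $F(x,k)\sim f(x)$ if and only if $k\le x^{1/2+o(1)}$.
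\end{Theo}

Both theorems come from the fact that a large number of disjoint paths can be
merged into one with negligible loss. Let $\alpha(x,y)$ be the usual saddle
point, defined by $\sum_{p\le y}(\log p)/(p^\alpha-1)=\log x$.

\begin{Prop}
For every $\eps>0$ there are $\delta>0$ and $x_0$ with the following property. If
$x\ge x_0$ and $2\le y\le x$, then any $k$ disjoint paths of $\Ss(x,y)$ cover at
most
\[
(1+\eps)f(x,y)+k\,y^{\alpha(x,y)-\delta}
\]
integers.
\end{Prop}

The difficulty is that the integers one would use to join the paths may all be
occupied already. We first clear the multiples of a thin set of primes, which
cuts the paths in few places. We then move every endpoint to a tree of controlled
degree, and reconnect everything along copies of this tree made of the cleared
integers.

Some ingredients are borrowed. Counting the entries into a block by the small
integers adjacent to it (Lemma~\ref{le:runs}) is standard in the subject, see
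\cite{Sa98} and \cite[Lemma 1]{MS}. Linking two blocks through a common multiple
(Lemma~\ref{le:link}) comes from the constructions in \cite{Te,Sa5}. Doubling
edges of a tree to obtain an Euler circuit is a classical device.

\section{Notations}

The letters $p,q,r$ denote primes. If $n=p_1\cdots p_l$ with
$p_1\ge\dots\ge p_l$, the \emph{heads} of $n$ are the products $p_1\cdots p_j$
with $1\le j\le l$. The Schinzel--Szekeres set $\A(x,y)$ consists of the
$n\in\Ss(x,y)$ all of whose heads satisfy $mP^-(m)\le x$. We put $\A(x)=\A(x,x)$.
The elements of $\A(x)$ are $\sqrt x$-friable.

When $x\ge y\ge2$ are fixed, we write $f$, $\Psi$, $\alpha$ for $f(x,y)$,
$\Psi(x,y)$, $\alpha(x,y)$. The \emph{block} of an integer $m>1$ of $\Ss(x,y)$ is
\[
\B(m)=m\,\Ss(x/m,P^-(m)),
\]
the set of integers $\le x$ having $m$ as a head. We put $\B(1)=\Ss(x,y)$. A
\emph{$k$-family} is a set of at most $k$ disjoint paths. Its \emph{runs} in a
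set are its maximal subpaths contained in that set.

We use the following known results. By \cite[Théorème 1.1]{Sa5} and \cite{Sa98},
\begin{equation}\label{eq:A}
f(x,y)\ge|\A(x/2,y)|,\qquad |\A(x)|\asymp x/\log x\qquad(x,y\ge2).
\end{equation}
By \cite[Théorème 2.4]{BT} (see also \cite[Theorem 3]{HT}),
\begin{align}
\Psi(x/d,y)&\ll d^{-\alpha}\Psi &&(d\ge1),\label{eq:upper}\\
\Psi(x/d,y)&=d^{-\alpha}\Psi\Bigl(1+O\Bigl(\frac{\log y}{\log x}
+\frac{\log y}y\Bigr)\Bigr)&&(1\le d\le y\le\sqrt x).\label{eq:local}
\end{align}
By \cite[Theorem 2]{HT}, as $y\to\infty$, uniformly for $x\ge y$,
\begin{equation}\label{eq:alpha}
\alpha=\max\Bigl(0,\,1-\frac{\log\log x}{\log y}\Bigr)+o(1).
\end{equation}
We also recall that $\Psi(x,y)\gg x$ for $y\ge x^{1/3}$. Finally, by applying
\eqref{eq:F} when $k\le x/w$ and the bound $F(x,k)\le x$ otherwise, we get
\begin{equation}\label{eq:Fw}
F(x,k)\ll x/\log w+kw\qquad(w\ge2).
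\end{equation}

\section{Lemmas}

\begin{Le}\label{le:runs}
Let $\M\subset\Ss(x,y)\setminus\{1\}$ be a set of integers with disjoint blocks,
all of whose prime factors lie in $[P,y']$. If a $k$-family in $\Ss(x,y)$ has
$\nu_m$ runs in $\B(m)$, then
\[
\sum_{m\in\M}\nu_m\le k+2\Psi(x/P,y').
\]
\end{Le}

\begin{proof}
Orient the paths. A run either begins a path, or is entered by an edge from some
$n'\notin\B(m)$ to some $n\in\B(m)$. Multiplying or dividing by primes smaller
than $P^-(m)$ preserves the head $m$. So the ratio of the two ends of this edge
is at least $P$. The smaller end divides $n$, hence lies in $\Ss(x/P,y')$. Each
integer is on at most two edges, and each edge enters at most one run.
\end{proof}

\begin{Le}\label{le:lower}
For $x\ge y\ge2$ we have $f(x,y)\gg\Psi(x,y)/\log y$.
\end{Le}

\begin{proof}
Put $X=x/2$. If $y>\sqrt X$, the claim follows at once from \eqref{eq:A}. Suppose
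that $y\le\sqrt X$, and let $n\in\Ss(x,y)$.

If every head of $n$ satisfies $X/m>P^-(m)^2$, then $n\in\A(X,y)$. Otherwise let
$m$ be the shortest head with $X/m\le P^-(m)^2$. Then $X/m\ge P^-(m)$: this
follows from $y\le\sqrt X$ if $m$ is prime, and from the minimality of $m$ if
not. The elements of $\A(X/m)$ are $P^-(m)$-friable, so
$m\A(X/m)\subset\A(X,y)\cap\B(m)$. These sets are disjoint for distinct $m$.

Since $2\le X/m\le y^2$, a given $m$ arises from at most
$2X/m\ll|\A(X/m)|\log y$ integers $n$. Hence $\Psi\ll|\A(X,y)|\log y$, and we
conclude by \eqref{eq:A}.
\end{proof}

\begin{Le}\label{le:typical}
\textup{(i)} Let $0<\gamma\le1$, $L\ge1$ and $z\ge2$. Suppose that $y$ is large in
terms of $\gamma$ and that $\log x\ge y^\gamma$. For all but
$O_{\gamma,L}(z^{-\gamma/5}\Psi)$ integers $n\in\Ss(x,y)$, every head $m$ of $n$
with $P^-(m)>z$ satisfies $n/m\ge P^-(m)^L$.

\textup{(ii)} For every $\eps\in(0,1)$ there is $\eta\in(0,1)$ such that
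$\Psi\le(1+\eps)f$ whenever $x$ is large enough and $2\le y\le(\log x)^{1+\eta}$.
\end{Le}

\begin{proof}
(i) We may assume that $z$ is large. Let $m$ be a head of $n$ with $p=P^-(m)>z$
and $n/m<p^L$. Choose $w=z^{2^j/4}$, with $j\ge0$, such that $w^4<p\le w^8$. Let
$\omega(n)$ be the number of primes of $(w,w^2]$ dividing $n$. These primes
divide $n/m$, so $\omega(n)<8L$.

By \eqref{eq:alpha} we have $\alpha\le1-\gamma/2$, whence
\[
M:=\sum_{w<r\le w^2}r^{-\alpha}\gg w^\gamma/\log w .
\]
As $w^4<y$, we may apply \eqref{eq:local} with $d=r$ and $d=rr'$. The relative
error there is $O(y^{-\gamma}\log y)=O(w^{-\gamma})$. Thus the mean of
$(\omega(n)-M)^2$ over $\Ss(x,y)$ is $O(M+w^{-\gamma}M^2)$. By Chebyshev's
inequality, $\omega(n)<8L$ for $O(\Psi w^{-\gamma}\log w)$ integers. It remains
to sum over $j$.

(ii) Choose $z$ so large that (i), with $\gamma=1/2$ and $L=1$, leaves at most
$\eps\Psi/4$ exceptions. By \eqref{eq:local} and \eqref{eq:alpha}, if $\eta$ is
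small and $y_0$ is large, then $\Psi(x/2z,y)\ge(1-\eps/4)\Psi$ for
$y_0\le y\le(\log x)^{1+\eta}$. Every non-exceptional $n\in\Ss(x/2z,y)$ lies in
$\A(x/2,y)$, since each of its heads satisfies $mP^-(m)\le nz$. By \eqref{eq:A}
we get $f\ge(1-\eps/2)\Psi$.

For $y<y_0$ we use $\Ss(x/2y,y)\subset\A(x/2,y)$ and
$\Psi(x/2y,y)\sim\Psi(x,y)$. The latter holds because
$\Psi(x,y)\sim c_y(\log x)^{\pi(y)}$ for fixed $y$.
\end{proof}

In the next two lemmas $T_0$ is a large absolute constant, and the parameters
$T,W$ satisfy
\begin{equation}\label{eq:param}
T_0\le T\le y/2,\qquad y\le x,\qquad 2\le W\le T/(\log T)^2 .
\end{equation}
We put $X=x/(2T)$. Given a set $Q$ of primes in $(T,2T]$, an integer is
\emph{$Q$-free} if it has no prime factor in $Q$. We denote by $\G$ the set of
$Q$-free $n\in\Ss(X,y)$ all of whose heads satisfy $mP^-(m)\le WX$.

\begin{Le}\label{le:link}
There is an absolute constant $C$ such that the following holds when
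$|Q|=\lceil CW\rceil$. Any family of disjoint paths of $Q$-free integers of
$\Ss(x,y)$, with all endpoints in $\G$, is contained in a single path of
$\Ss(x,y)$.
\end{Le}

\begin{proof}
We first build a tree of maximal degree $\Delta\ll W$ that contains $\G$ and is a
subgraph of the divisor graph on the $Q$-free elements of $\Ss(X,y)$.

If $T_0$ is large in terms of $C$, then $Q$ contains at most half of the primes
of each interval $(2^{i-1},2^i]$. For each $i\ge1$, map the primes $p$ of
$(2^iW,2^{i+1}W]$ as evenly as possible to primes $r(p)\notin Q$ of
$(2^{i-1},2^i]$. Then $r(p)<p/W$. By Chebyshev's estimates each value is taken
$O(W)$ times, with a constant that does not depend on $C$.

Let $n\in\G$ with $n>1$, and write $n=mp$ with $p=P^-(n)$.
\begin{itemize}
\item If $p\le2W$, we draw the edge $n-m$.
\item If $p>2W$, we draw the two edges $n-nr-mr$, where $r=r(p)$. Note that
$nr\le np/W\le X$.
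\end{itemize}
In both cases $n$ is now connected to a smaller element of $\G$, namely $m$ or
$mr$. So the resulting graph is connected. A given vertex $v$ has at most one edge
in the role of $n$, and at most $2W$ edges in the role of $m$. In the roles of
$nr$ and $mr$ we must have $r=P^-(v)$, which leaves at most two and $O(W)$ edges
respectively. Any spanning tree of this graph therefore has $\Delta\ll W$. We fix
$C$ so that $|Q|\ge\Delta+1$.

Now consider a family as in the statement, with at least two paths. We form a
multigraph on the vertices of the tree. Each path gives a red edge joining its
endpoints (a loop if the path is a singleton). Each edge of the tree is taken
once or twice, in blue. Working from the leaves towards a root, we choose these
multiplicities so that all degrees are even.

Follow an Euler circuit of this multigraph. Between two consecutive red edges it
makes a blue walk with distinct ends. We replace this walk by the path of the
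tree with the same ends, and call the result a \emph{route}. All degrees are at
most $2\Delta+2$, so each vertex is on at most $\Delta+1$ routes.

We give each route a prime of $Q$, in such a way that intersecting routes get
different primes. To do so, call \emph{top} of a route its vertex closest to the
root, and treat the routes in order of increasing distance from the top to the
root. An earlier route that meets the current one contains its top. Hence at most
$\Delta$ primes are forbidden at each step.

Finally, replace a route $v_0,\dots,v_l$ with prime $q$ by
\[
v_0-qv_0-qv_1-\dots-qv_l-v_l .
\]
The new integers lie in $\Ss(x,y)$. They are pairwise distinct because the $v_i$
are $Q$-free, and they are outside the family because they are not $Q$-free.
Together with the family they form a cycle.
\end{proof}

Let $t\ge1$ be a further parameter. We call $n\in\Ss(x,y)$ \emph{regular} if each
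of its heads $m$ satisfies, with $p=P^-(m)$,
\begin{equation}\label{eq:regular}
\frac xm\ge\frac pt,\qquad\text{and also}\qquad
\frac xm\ge\frac{2Tp}W\quad\text{if }p>W .
\end{equation}

\begin{Le}\label{le:glue}
Assume \eqref{eq:param} and $T^\alpha\ge2$. The number of regular integers
covered by a $k$-family in $\Ss(x,y)$ is at most
\[
\Bigl(1+O\Bigl(\frac1{\log y}\Bigr)\Bigr)f
+O\bigl(kTt\log y+WtT^{-\alpha}\Psi(\log y)^2\bigr).
\]
\end{Le}

\begin{proof}
\emph{Step 1: clearing the multiples of $Q$.} For $T<q\le2T$, let $E_q$ be the
number of edges $n-nd$ of the family with $q\mid d$. If $j$ such primes divide
$d$, then $n\le x/T^j$. Hence, by \eqref{eq:upper},
\[
\sum_{T<q\le2T}E_q\le2\sum_{j\ge1}\Psi(x/T^j,y)\ll T^{-\alpha}\Psi .
\]
Let $Q$ consist of $\lceil CW\rceil$ primes for which $E_q$ is smallest, and
delete from the family all integers that are not $Q$-free. By \eqref{eq:upper} we
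lose $O(WT^{-\alpha}\Psi)$ integers. What remains is a $k'$-family with
\begin{equation}\label{eq:k}
k'=k+\sum_{q\in Q}E_q\ll k+WT^{-1-\alpha}\Psi\log T .
\end{equation}
Let $N$ be the number of regular integers that it covers.

\emph{Step 2: a large divisor in $\G$.} Put $Z=2Tt$. We claim that every regular
$Q$-free integer $n$ has a divisor $c(n)\in\G$ with $n/c(n)\le Z$.

Write $n=p_1\cdots p_l$ in decreasing order. Go through $p_1,p_2,\dots$, keeping a
prime whenever the product of the kept primes then remains $\le X$. Let $c$ be the
final product. By \eqref{eq:regular}, every head $m$ of $n$ with $P^-(m)>W$
satisfies $mP^-(m)\le WX$, and in particular $m<X$. So all primes greater than
$W$ are kept. The heads of $c$ with $P^-(m)>W$ are thus heads of $n$, and the
other heads satisfy $mP^-(m)\le XW$ trivially. Hence $c\in\G$.

If $c\ne n$, let $p_j$ be the last rejected prime, $m=p_1\cdots p_j$, and $c'$
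the product of the primes kept before $p_j$. Then $c'p_j>X$, so by
\eqref{eq:regular}
\[
\frac nc=\frac m{c'}<\frac{mp_j}X\le\frac{tx}X=Z .
\]
This proves the claim. In particular $c(n)$ takes each value at most $Z$ times.

\emph{Step 3: moving the endpoints to $\G$.} Put $\Lambda=\lceil Z\log y\rceil$.
We call \emph{segments} the runs of the family in the complement of $\G$. An end
of a segment is \emph{loose} if it is an end of its path. There are at most $2k'$
loose ends.

Delete every segment that has a loose end and fewer than $2\Lambda$ regular
integers. For each remaining loose end $e$, let $V_e$ be the set of the first
$\Lambda$ regular integers of its segment, counted from $e$. The sets $V_e$ are
disjoint. For $c\in\G$, let $\lambda(c)$ be the number of regular integers in the
segments next to $c$ on its path, with $\lambda(c)=0$ if $c$ is not covered. Then
$\sum_c\lambda(c)\le2N$.

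For each $n\in V_e$, join $e$ to $c(n)$ with weight $1/\Lambda$. Each $e$ has total
weight $1$, and each $c$ has total weight at most $Z/\Lambda\le1$. By the
integrality of the bipartite matching polytope, this weighting is an average of
matchings that cover all the $e$. So we can choose $n_e\in V_e$ such that the
integers $c_e=c(n_e)$ are distinct and
\[
\sum_e\lambda(c_e)\le 2NZ/\Lambda\le2N/\log y .
\]

Remove all edges at the $c_e$, and delete the segments that were next to them.
Then, for each $e$ whose segment has survived, cut off the part between $e$ and
$n_e$, keeping $n_e$, and add the edge $n_e-c_e$. Each $c_e$ now has at most one
edge, so no cycle has been created. Every remaining integer outside $\G$ has two
neighbours. We therefore have a family to which Lemma~\ref{le:link} applies.
Counting the regular integers lost in this step, we obtain
\[
f\ge N-2N/\log y-4k'\Lambda .
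\]
Together with \eqref{eq:k} and the loss in Step 1, this proves the lemma.
\end{proof}

\section{Proof of the Proposition}

We may assume $\eps<1$. Let $\eta$ be given by Lemma~\ref{le:typical}~(ii), and
let $\theta\in(0,1/20]$ be a small constant to be chosen in terms of $\eps$. If
$y\le(\log x)^{1+\eta}$, there is nothing to prove. So we suppose that
$y>(\log x)^{1+\eta}$; in particular $y\to\infty$ with $x$. By
Lemma~\ref{le:lower}, any quantity $O(y^{-c}\Psi)$ with $c>0$ fixed is then
$o(f)$.

\subsubsection*{First case: $\log x\ge y^{\theta/4}$}

By \eqref{eq:alpha} we have $\alpha\ge\eta/3$. Take
\[
T=y^{\eta/12},\qquad t=W=T^{\eta/9},
\]
so that $WtT^{-\alpha}\le T^{-\eta/9}$ and $Tt\log y=o(y^{\eta/6})$.

Apply Lemma~\ref{le:typical}~(i) with $\gamma=\theta/4$, $z=W$ and $L=1+9/\eta$.
If $n$ is not exceptional, its heads with $p=P^-(m)>W$ satisfy
$x/m\ge p^L\ge Tp$. For the other heads, \eqref{eq:regular} is trivial because
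$t=W$. So only $o(f)$ integers of $\Ss(x,y)$ are irregular. By
Lemma~\ref{le:glue}, a $k$-family covers at most
\[
(1+o(1))f+ky^{\eta/6}\le(1+\eps)f+ky^{\alpha-\eta/6}
\]
integers.

\subsubsection*{Second case: $\log x<y^{\theta/4}$}

Now $\alpha\ge1-\theta/2$. Take
\[
t=y^\theta,\qquad W=y^{1/2},\qquad T=Wt^3 ,
\]
so that $WtT^{-\alpha}\le1/t$ and $Tt\log y\le y^{1-\theta}$. By
Lemma~\ref{le:glue}, a $k$-family covers at most $(1+o(1))f+O(ky^{1-\theta})$
regular integers. An irregular integer has a head $m$ of one of two types, where
$p=P^-(m)$:
\[
\text{(a)}\quad x/m<p/t,\qquad\qquad
\text{(b)}\quad p>W\ \text{ and }\ p/t\le x/m<2t^3p .
\]
For each type, let $\M$ be the set of $m$ that are the shortest head of this type
of some integer of $\Ss(x,y)$. The blocks $\B(m)$ with $m\in\M$ are disjoint, and
they contain every integer having a head of this type.

\emph{Type} (a). If $P\le p<2P$, then $|\B(m)|<2P/t$. We apply
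Lemma~\ref{le:runs} and \eqref{eq:upper} for each power of two $P\le y$. The
number of integers covered in these blocks is at most
\[
\sum_P\bigl(k+2\Psi(x/P,y)\bigr)\frac{2P}t
\ll ky^{1-\theta}+y^{-\theta/2}\Psi\log y=ky^{1-\theta}+o(f).
\]

\emph{Type} (b). After division by $m$, the $\nu_m$ runs in $\B(m)$ become
disjoint paths of integers $\le x/m$. We use \eqref{eq:Fw} with $w=y^{1/4}$, then
Lemma~\ref{le:runs} with $P=W$. The number of integers covered in these blocks is
\begin{equation}\label{eq:typeb}
\ll\frac1{\log y}\sum_{m\in\M}\frac xm+y^{1/4}\bigl(k+W^{-\alpha}\Psi\bigr)
=\frac1{\log y}\sum_{m\in\M}\frac xm+ky^{1/4}+o(f).
\end{equation}

To bound the last sum, write $m=m'p$ and $Y=x/m'$. Then
\[
p^2/t\le Y<2t^3p^2\le p^3 .
\]
For a given $m'$, the primes $p$ exceed $W$ and lie in an interval whose endpoints
have ratio at most $2t^2$. By Mertens' theorem, the sum of their reciprocals is
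$O(\theta)$ once $y$ is large. Moreover $\B(m')$ contains $m'\Ss(Y,p)$, and
$p>Y^{1/3}$, so $Y\ll|\B(m')|$.

Each $m'>1$ that occurs satisfies $P^-(m')>y^{1/2}$ and $1\le x/m'\le y^3$. An
integer has only $O(1)$ heads with these two properties. Therefore
\[
\sum_{m\in\M}\frac xm\ll\theta\sum_{m'}|\B(m')|\ll\theta\Psi ,
\]
and by Lemma~\ref{le:lower} the bound \eqref{eq:typeb} is
$O(\theta f+ky^{1/4})$.

In total, the family covers at most $(1+O(\theta))f+O(ky^{1-\theta})$ integers.
The implied constants are absolute when $x$ is large in terms of $\theta$, and
$y^{1-\theta}\le y^{\alpha-\theta/2}$. We choose $\theta$ small enough and take
$\delta=\min(\eta/6,\theta/4)$. \qed

\section{Proofs of the Theorems}

We fix $\eps\in(0,1/2)$, and let $\delta$ be given by the Proposition. We begin
with Theorem~\ref{th:2}, since part of its proof is needed for
Theorem~\ref{th:1}.

\subsubsection*{Proof of Theorem~\ref{th:2}}

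Put $K=x/k$, and let $\Sigma$ be the sum in the statement. The sets
$m\Ss(x/m,K)$, where $m\le x$ and $P^-(m)>K$, partition the integers $\le x$.
Taking a longest path in each of those with $m\le k$ shows that
$F(x,k)\ge\Sigma$.

Conversely, consider a $k$-family with $\nu_m$ runs in $m\Ss(x/m,K)$. An edge
between two different sets of the partition has ratio greater than $K$, so its
smaller end is less than $k$. Hence $\sum_m\nu_m\le3k$. We distinguish three
ranges of $m$.

If $m\le k$, then $x/m\ge K$ and the Proposition applies. By \eqref{eq:alpha},
these sets contribute at most $(1+\eps)\Sigma+3kK^{1-\delta/2}$ when $K$ is large.

If $k<m<kK^\eps$, we use \eqref{eq:Fw} with $w=\sqrt K$. For $z\ge K$, the sieve
shows that $O(z/\log K)$ integers $m\le z$ have $P^-(m)>K$. Hence
$\sum1/m\ll\eps$ over this range when $K$ is large. These sets contribute
$O(\eps x/\log K+k\sqrt K)$.

If $m\ge kK^\eps$, each run has at most $K^{1-\eps}$ integers. These sets
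contribute at most $3kK^{1-\eps}$.

Since $kK=x$, we obtain $F(x,k)\le(1+\eps)\Sigma+O(\eps x/\log K)$. By
\eqref{eq:F} the last term is $O(\eps F(x,k))$, which proves the asymptotic
formula.

When $k=K=\sqrt x$, the last two ranges contain exactly the integers with a prime
factor greater than $\sqrt x$. So we have also proved that
\begin{equation}\label{eq:large}
\begin{gathered}
\text{a path of integers $\le x$ contains only $o(x/\log x)$ integers}\\
\text{with a prime factor greater than $\sqrt x$.}
\end{gathered}
\end{equation}
In particular $f(x,\sqrt x)\sim f(x)$, by \eqref{eq:order}.

It remains to prove the last assertion of the theorem. If
$\sqrt x\le k\le x^{1/2+o(1)}$, the integers $m>1$ in $\Sigma$ are the primes of
$(x/k,k]$. The sum of their reciprocals is $o(1)$, so by \eqref{eq:order} they
contribute $o(f(x))$. Hence $F(x,k)\sim f(x)$. This extends to smaller $k$ by
monotonicity. On the other hand, if $k\ge x^{1/2+\beta}$ with $\beta\in(0,1/4)$
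fixed, then for large $x$
\[
F(x,k)\ge f(x,\sqrt x)+\sum_{\sqrt x<p\le x^{1/2+\beta}}f(x/p)\ge(1+c\beta)f(x),
\]
where $c>0$ is absolute. \qed

\subsubsection*{Proof of Theorem~\ref{th:1}}

We may assume $y\le x$. Put $Y=\min(y,\sqrt x)$ and
$\Sigma=\sum_{p\le Y}f(x/p,p)$.

The blocks $\B(p)=p\,\Ss(x/p,p)$ with $p\le Y$ are disjoint subsets of
$\Ss(x,Y)$. Take a longest path in each. The Proposition gives
\[
\Sigma\le(1+\eps)f+Y^{1+\alpha(x,Y)-\delta}.
\]
The last term is $o(f)$. Indeed, $f\to\infty$, which settles the case of bounded
$Y$. For large $Y$ the term is at most $Y^{2-\delta/2}$, while
$f\gg\Psi(Y^2,Y)/\log Y\gg Y^2/\log Y$ by Lemma~\ref{le:lower}. Thus
\begin{equation}\label{eq:oneside}
\Sigma\le(1+o(1))f .
\end{equation}

Now fix a longest path of $\Ss(x,y)$. It has $N_p$ integers in $\B(p)$, forming
$\nu_p$ runs. By \eqref{eq:large} when $y>\sqrt x$, and trivially otherwise,
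\begin{equation}\label{eq:total}
\sum_{p\le Y}N_p=(1+o(1))f .
\end{equation}
For $p\le\log x$, Lemma~\ref{le:typical}~(ii) gives
$N_p\le\Psi(x/p,p)\le(1+\eps)f(x/p,p)$.

We split the other primes $p\le Y$ into ranges $P<p\le2P$, where $P=2^i\log x$ and
$i\ge0$. Put $y'=\min(2P,Y)$ and $\alpha'=\alpha(x,y')$. By \eqref{eq:alpha} we
have $\alpha(x/p,p)=\alpha'+o(1)$ in such a range. The Proposition, applied to the
runs in $\B(p)$ divided by $p$, therefore yields
\[
N_p\le(1+\eps)f(x/p,p)+O\bigl(\nu_pP^{\alpha'-\delta/2}\bigr).
\]
By Lemma~\ref{le:runs}, \eqref{eq:upper} and Lemma~\ref{le:lower}, the primes of
the range satisfy
\[
\sum_p\nu_p\le1+2\Psi(x/P,y')\ll P^{-\alpha'}\Psi(x,y')
\ll P^{-\alpha'}f\log P .
\]
So the error terms add up to $O\bigl(f\sum_PP^{-\delta/2}\log P\bigr)=o(f)$. As
$\eps$ is arbitrary, \eqref{eq:oneside} gives
\[
\sum_{p\le Y}\max\bigl(0,\,N_p-f(x/p,p)\bigr)=o(f).
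\]
With \eqref{eq:total} this shows that $f\le\Sigma+o(f)$, and so $\Sigma\sim f$ by
\eqref{eq:oneside}. Finally, the differences $N_p-f(x/p,p)$ have sum $o(f)$, and
so do their positive parts. Hence their absolute values have sum $o(f)$. \qed

\end{document}
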